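\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[inner=2.4cm,outer=2.4cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
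\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Equivariant classes are covolume polynomials: a proof by linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equivariant cohomology, covolume polynomials, log-concavity, multidegrees, Richardson polynomials}
\subjclass[2020]{14C15, 14C17, 14M15}

\begin{abstract}
We give a short proof of the theorem of Cid-Ruiz, Li, and Matherne that, for a twisted positive grading, the equivariant class of an irreducible torus-stable subvariety of affine space is a covolume polynomial after a change of signs.
The known proofs pass through free resolutions and the standardization of prime ideals.
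Ours starts from the definition of the equivariant class and takes one preimage under a surjection of vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

The class of an irreducible subvariety of a product of projective spaces is a polynomial in the hyperplane classes.
Such polynomials, together with the limits of their positive multiples, are the \emph{covolume polynomials} of Aluffi \cite{Alu}.
By the work of Br\"and\'en and Huh \cite{BH}, their supports are M-convex and their coefficients are log-concave along each direction $\ee_i-\ee_j$.
Thus one can prove log-concavity for a given polynomial by exhibiting a single irreducible variety, as Huh, Matherne, M\'esz\'aros, and St.~Dizier did for Schubert polynomials \cite[Theorem 6]{HMMS}.

Cid-Ruiz, Li, and Matherne \cite{CLM} found a general source of covolume polynomials in equivariant cohomology.
The purpose of this note is to give a simpler proof of their main theorem, in its most general form \cite[Theorem 4.5]{CLM}.
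Let $\kk$ be an algebraically closed field.
For a subvariety $X\subset\AAA^n_\kk$ stable under a linear action of $T=(\kk^*)^p$, let $C_X\in\ZZ[t_1,\ldots,t_p]$ be its equivariant Chow class.
When $\kk=\CC$, this is also its class in $\HH_T^\bullet(\AAA^n_\CC)$.

\begin{headthm}[Theorem \ref{thm_main}]\label{thmA}
Let $T=(\kk^*)^p$ act on $\AAA_\kk^n$ with nonzero weights lying in $\NN^q\times(-\NN)^{p-q}$, and let $X\subset\AAA_\kk^n$ be an irreducible $T$-subvariety.
Then
$$
C_X(t_1,\ldots,t_q,-t_{q+1},\ldots,-t_p)
$$
is the polynomial of an irreducible subvariety of a product of $p$ projective spaces.
In particular, it is a covolume polynomial.
\end{headthm}

The other covolume results of \cite{CLM} follow quickly.
(The last section of that paper, on Macaulay dual generators, is independent of Theorem \ref{thmA} and is not treated here.)

\begin{headcor}[Corollaries \ref{cor_matrices}, \ref{cor_multdeg}, and \ref{cor_Richardson}]\label{corB}
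Each of the following is a covolume polynomial:
\begin{enumerate}[\rm (i)]
\item The sign-changed class $C_X(\ttt,-\sss)$ of an irreducible variety of matrices that is stable under scaling rows and columns.
\item The multidegree polynomial of a homogeneous prime ideal in a positive $\NN^p$-grading.
\item The sign-changed double Richardson polynomial $\fR_{w/u}(\ttt,-\sss)$.
\end{enumerate}
\end{headcor}

The proof in \cite{CLM} rests on the \emph{standardization} of ideals developed in \cite{CCMM,CCC}.
One identifies $C_X$ with a multidegree, changes signs by a computation with $K$-polynomials, and replaces each variable by a product of variables of total degree one.
One then needs to know that this substitution preserves codimension, free resolutions, and primality \cite[Theorem 7.2]{CCC}.
Primality can fail when the ideal contains a variable, so that case requires a further construction.

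The simplest version of this method known to us is due to Cid-Ruiz \cite[Proposition 4.1]{Cid}, who uses the substitution $x\mapsto wz+w'z'$ for the entries of a matrix.
He shows that it is faithfully flat, so that it preserves free resolutions, and he deduces primality from the geometric integrality of its generic fiber, a product of quadrics.
No case distinction is needed.
(His statement concerns varieties with rational singularities, but the primality argument does not use this hypothesis.)

Our proof uses neither ideals nor resolutions.
By definition, $C_X$ is the class of an irreducible subvariety $X_B$ of a vector bundle $V_B$ over a product of projective spaces $B$.
When the weights are nonnegative and nonzero, there is a diagram
$$
V_B \;\twoheadleftarrow\; U=\bigoplus_{j=1}^p\OO_B(\ee_j)^{\oplus N_j} \;\hookrightarrow\; \PP,
$$
where the left arrow is a surjection of vector bundles and the right arrow is an open immersion into a larger product of projective spaces.
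The required variety is the closure of the preimage of $X_B$.
Since a surjection of vector bundles is locally a projection, there are no degenerate fibers to examine.
The price is that we keep track of the class alone, whereas standardization also retains Betti numbers and Cohen--Macaulayness.

The ingredients are classical.
The bundle $V_B$ is the algebraic Borel construction of Totaro \cite{Tot} and Edidin--Graham \cite{EG}.
The open set $U\subset\PP$ is the domain of a linear projection, and it underlies the cone construction in \cite[Remark 2.2]{Alu} and \cite[\S 2]{GHMSW}.
Aluffi \cite[\S 3]{Alu} used generating sections of vector bundles to obtain covolume polynomials from Chern classes, and the idea of pulling back to variables of degree one comes from standardization.
What we add is the observation that this pullback can be taken to be linear over $B$, with a source whose total space is already open in a product of $p$ projective spaces.

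\medskip
\noindent\textbf{Outline.}
Section \ref{sect_prelim} contains the definitions.
Theorem \ref{thmA} is proved in Section \ref{sect_main}.
In Section \ref{sect_apps}, we deduce Corollary \ref{corB} and the resulting log-concavity statements.

\section{Preliminaries}\label{sect_prelim}

In this section, we recall the two notions that appear in Theorem \ref{thmA}.
Varieties are reduced and irreducible, and subvarieties are closed.
We identify a vector bundle with its total space, and we write $\ee_1,\ldots,\ee_p$ for the standard basis of $\ZZ^p$.

\subsection{Chow classes and covolume polynomials}
We use two standard facts about the Chow rings $A^\bullet$ of smooth varieties.

\begin{remark}[{\cite[Theorem 3.3(a) and \S 1.7]{Ful}}]\label{rem_Chow}
\leavevmode
\begin{enumerate}[\rm (i)]
\item If $\pi\colon U\to B$ is a vector bundle, then $\pi^*\colon A^\bullet(B)\to A^\bullet(U)$ is an isomorphism.
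\item If $f$ is an open immersion or a Zariski locally trivial fibration in affine spaces, then $f^*[Z]=[f^{-1}(Z)]$ for every subvariety $Z$ of the target.
\end{enumerate}
\end{remark}

Let $\PP=\PP^{m_1}\times\cdots\times\PP^{m_p}$, with hyperplane classes $H_1,\ldots,H_p$.
The monomials $H_1^{a_1}\cdots H_p^{a_p}$ with $0\le a_j\le m_j$ form a basis of $A^\bullet(\PP)$.

\begin{definition}[{\cite[Definition 2.1]{Alu}}]
The \emph{polynomial of a subvariety} $Y\subset\PP$ is the polynomial $P_{[Y]}(\ttt)$ obtained by expanding $[Y]$ in this basis and replacing each $H_j$ with $t_j$.
A \emph{covolume polynomial} is a coefficientwise limit of positive multiples of such polynomials.
\end{definition}

\subsection{Equivariant classes}\label{subsect_equiv}
Let $T=(\kk^*)^p$ act on $V=\AAA^n$ with weights $\dd_1,\ldots,\dd_n\in\ZZ^p$, so that
$h\cdot x=(h^{\dd_1}x_1,\ldots,h^{\dd_n}x_n)$.
Let $X\subset V$ be a $T$-subvariety of codimension $c$.
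Put
$$
E \;=\; \big(\AAA^{c+1}\setminus\{0\}\big)^p \qquad\text{and}\qquad B \;=\; E/T \;=\; (\PP^c)^p,
$$
where $h_j$ scales the $j$-th factor of $E$.
Taking quotients by the diagonal action, we obtain
$$
X_B \;:=\; (E\times X)/T \;\;\subset\;\; V_B \;:=\; (E\times V)/T \;=\; \OO_B(\dd_1)\oplus\cdots\oplus\OO_B(\dd_n).
$$
Over a product $B'\subset B$ of standard affine charts, this inclusion is $B'\times X\subset B'\times V$.
Hence $X_B$ is a subvariety of codimension $c$.
Let $t_j=c_1(\OO_B(\ee_j))$, the class attached to the $j$-th coordinate character of $T$.
By Remark \ref{rem_Chow}(i), the monomials of degree $c$ in $t_1,\ldots,t_p$ form a basis of $A^c$ of any vector bundle over $B$.

\begin{definition}[\cite{EG}]\label{def_class}
The \emph{equivariant class} of $X$ is the form $C_X\in\ZZ[t_1,\ldots,t_p]$ of degree $c$ such that $[X_B]=C_X(\ttt)$ in $A^c(V_B)$.
\end{definition}

For $\kk=\CC$, the class $[X]^T\in\HH_T^{2c}(V)=\HH^{2c}(V_B,\ZZ)$ is defined by the same subvariety $X_B$ (see \cite{AF}), so the cycle map shows that it is the same polynomial.
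The hyperplane $\{x_i=0\}$ has class $d_{i,1}t_1+\cdots+d_{i,p}t_p$, so our signs agree with those of \cite{CLM}.

\section{Equivariant classes and linear projections}\label{sect_main}

In this section, we prove Theorem \ref{thmA}.
We work under the following hypothesis, called a \emph{twisted positive grading} in \cite{CLM}.

\begin{setup}\label{setup}
Keep the notation of \S\ref{subsect_equiv}.
Fix $0\le q\le p$, and assume that every weight $\dd_i$ is nonzero and belongs to $\NN^q\times(-\NN)^{p-q}$.
\end{setup}

The first lemma is where the hypothesis on the weights enters.

\begin{lemma}\label{lem_surj}
Assume Setup \ref{setup} with $q=p$.
For suitable $N_1,\ldots,N_p\ge0$, there is a surjection of vector bundles
$$
\varphi\colon\; \bigoplus_{j=1}^p\OO_B(\ee_j)^{\oplus N_j}\;\twoheadrightarrow\; V_B.
$$
\end{lemma}
\begin{proof}
For each $i$, choose $j$ with $\dd_i-\ee_j\in\NN^p$.
The monomials of multidegree $\dd_i-\ee_j$ have no common zero on $B$, so multiplication by them gives a surjection from a sum of copies of $\OO_B(\ee_j)$ onto $\OO_B(\dd_i)$.
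Take the direct sum over $i$.
\end{proof}

The second lemma identifies the source of $\varphi$ with the domain of a linear projection.

\begin{lemma}\label{lem_open}
The vector bundle $U=\bigoplus_{j=1}^p\OO_B(\ee_j)^{\oplus N_j}$ is an open subset of $\PP=\prod_{j=1}^p\PP^{c+N_j}$, and $H_j|_U=t_j$ for all $j$.
\end{lemma}
\begin{proof}
The bundle $U$ is the quotient of $E\times\prod_j\AAA^{N_j}$ by $T$, where $h_j$ scales both $z_j\in\AAA^{c+1}\setminus\{0\}$ and $y_j\in\AAA^{N_j}$.
That is,
$$
U \;=\; \big\{\big([z_1:y_1],\ldots,[z_p:y_p]\big)\in\PP \;\mid\; z_1\neq0,\ldots,z_p\neq0\big\}.
$$
Both $H_j|_U$ and $t_j$ are represented by the zero locus of the first coordinate of $z_j$.
\end{proof}

Combining the two lemmas gives the theorem.

\begin{theorem}\label{thm_main}
Assume Setup \ref{setup}.
There is a subvariety $Y$ of a product of $p$ projective spaces such that
$$
P_{[Y]}(t_1,\ldots,t_p) \;=\; C_X(t_1,\ldots,t_q,-t_{q+1},\ldots,-t_p).
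$$
\end{theorem}
\begin{proof}
Compose the action with the automorphism of $T$ that inverts the last $p-q$ coordinates.
This negates the last $p-q$ entries of each weight.
Since $t_j$ is the first Chern class of the $j$-th coordinate character, it replaces $t_j$ by $-t_j$ in $C_X$ for $j>q$.
So we may assume that $q=p$.

Let $\varphi\colon U\to V_B$ and $U\subset\PP$ be as in Lemmas \ref{lem_surj} and \ref{lem_open}.
The surjection $\varphi$ splits locally on $B$, so it is a locally trivial fibration in affine spaces.
Therefore $\varphi^{-1}(X_B)$ is, like $X_B$, reduced and irreducible of codimension $c$.
Let $Y$ be its closure in $\PP$.
By Lemma \ref{lem_open} and Remark \ref{rem_Chow}(ii),
$$
P_{[Y]}(\ttt) \;=\; [Y]\big|_U \;=\; \big[\varphi^{-1}(X_B)\big] \;=\; \varphi^*[X_B] \;=\; C_X(\ttt) \qquad\text{in } A^c(U).
$$
The monomials of degree $c$ in $\ttt$ are a basis of $A^c(U)$, so $P_{[Y]}=C_X$ as polynomials.
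\end{proof}

The next example shows the construction in the smallest case where monomial standardization loses primality.

\begin{example}
Let $X=\{0\}\subset\AAA^1$, with weight $(1,1)$.
Monomial standardization replaces the equation $x=0$ by the reducible equation $wz=0$.
Here $B=\PP^1\times\PP^1$, and $\varphi\colon\OO_B(1,0)^{\oplus2}\to\OO_B(1,1)$ is given by the coordinates $z_{2,0},z_{2,1}$ of the second factor.
We obtain
$$
Y \;=\; \{y_{1,0}z_{2,0}+y_{1,1}z_{2,1}=0\} \;\subset\; \PP^3\times\PP^1,
$$
whose polynomial is $t_1+t_2=C_X$.
In this case we recover the quadric used in \cite{Cid}.
\end{example}

As the argument makes no substitution in individual variables, it also applies to general linear groups.
The following remark is not needed later.

\begin{remark}
Let $\kk=\CC$, let $V$ be a polynomial representation of $G=\GL_{r_1}\times\cdots\times\GL_{r_p}$ with $V^G=0$, and let $X\subset V$ be a $G$-subvariety of codimension $c$.
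Then, for some $m_j\ge r_j+c$, there is a subvariety of $\prod_j\Gr(r_j,m_j)$ whose class is $[X]^G$ evaluated at the Chern classes of the dual tautological bundles $\mathscr{S}_j^\vee$.
\end{remark}
\begin{proof}
Let $E$ consist of the tuples $(z_1,\ldots,z_p)$ in which $z_j$ is an $r_j\times(r_j+c)$ matrix of full rank.
Its complement has codimension $c+1$, so $[X]^G$ is the class of $X_B\subset V_B$ over $B=E/G=\prod_j\Gr(r_j,r_j+c)$.
The standard representations give the globally generated bundles $\mathscr{S}_j^\vee$.
The representation $V$ is a quotient of a sum of nonempty tensor products of standard representations.
Replacing all but one factor of each tensor product by a space of generating sections, we get a surjection $\varphi\colon U=\bigoplus_j(\mathscr{S}_j^\vee)^{\oplus N_j}\to V_B$.
Now $U$ is the open subset of $\prod_j\Gr(r_j,r_j+c+N_j)$ formed by the row spaces of the block matrices $(z_j\mid y_j)$ with $z_j$ of full rank, and the tautological bundles on $U$ are pulled back from $B$.
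On all these Grassmannians the Chern classes of $\mathscr{S}_j^\vee$ generate the Chow ring, with no relations in degree at most $c$.
So restriction to $U$ is an isomorphism on $A^c$, and the closure of $\varphi^{-1}(X_B)$ has the required class.
\end{proof}

\section{Matrices, multidegrees, and double Richardson polynomials}\label{sect_apps}

In this section, we derive the remaining covolume and log-concavity results of \cite{CLM} from Theorem \ref{thm_main}.
The deductions for matrices and Richardson polynomials follow that paper.
Let $(\kk^*)^m\times(\kk^*)^n$ act on the space $\Mat_{m,n}$ of $m\times n$ matrices by $(g,h)\cdot M=gMh^{-1}$, and denote the variables of the two factors by $\ttt$ and $\sss$.

\begin{corollary}[{\cite[Corollary 4.7]{CLM}}]\label{cor_matrices}
If $X\subset\Mat_{m,n}$ is a torus-stable subvariety, then $C_X(\ttt,-\sss)$ is a covolume polynomial.
\end{corollary}
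\begin{proof}
The $(i,j)$ entry has weight $(\ee_i,-\ee_j)$, so Theorem \ref{thm_main} applies with $p=m+n$ and $q=m$.
\end{proof}

Next, let $R=\kk[x_1,\ldots,x_n]$ be graded by $\deg(x_i)=\dd_i\in\NN^p\setminus\{\mathbf 0\}$, and let $I\subset R$ be a homogeneous ideal of codimension $c$.
The $K$-polynomial $\mathcal K(R/I;\ttt)$ is the alternating sum of the monomials $\ttt^{\bb}$ over the summands $R(-\bb)$ of a finite graded free resolution of $R/I$.
The polynomial $\mathcal K(R/I;\mathbf 1-\ttt)$ begins in degree $c$, and its part of that degree is the \emph{multidegree polynomial} $\mathcal C(R/I;\ttt)$; see \cite[Chapter 8]{MS}.

\begin{corollary}[{\cite[Theorem 3.5]{CLM}}]\label{cor_multdeg}
If $I$ is prime, then $\mathcal C(R/I;\ttt)$ is a covolume polynomial.
\end{corollary}
\begin{proof}
Let $X\subset V$ be the variety of $I$.
By Theorem \ref{thm_main}, it suffices to have the well-known equality $\mathcal C(R/I;\ttt)=C_X(\ttt)$ (see \cite[Proposition 1.19]{KMS}), whose proof we recall.
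A graded free resolution of $R/I$ descends to a resolution of $\OO_{X_B}$ on $V_B$, in which $R(-\bb)$ becomes the pullback of $\OO_B(-\bb)$.
Hence $\mathrm{ch}(\OO_{X_B})=\mathcal K(R/I;e^{-t_1},\ldots,e^{-t_p})$.
In degree $c$, the left side is $[X_B]$ by \cite[Example 15.2.16]{Ful}, and the right side is $\mathcal C(R/I;\ttt)$.
\end{proof}

From now on, let $\kk=\CC$.
For $w\in S_n$, let $\fS_w(\ttt,\sss)$ be the double Schubert polynomial.
Let $D_w\subset\Mat_{n,n}$ be the matrix Schubert variety, which consists of the matrices whose upper-left submatrices have rank at most that of the corresponding submatrices of the permutation matrix of $w$.
We need the following classical result.

\begin{theorem}[\cite{Ful92,FR,KM}]\label{thm_Schubert}
The locus $D_w$ is an irreducible torus-stable subvariety, and its equivariant class is $\fS_w(\ttt,\sss)$.
\end{theorem}

Let $w_0\in S_n$ be the longest permutation and $\sss'=(s_n,\ldots,s_1)$.
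The \emph{double Richardson polynomial} of \cite{CLM} is
$$
\fR_{w/u}(\ttt,\sss) \;=\; \fS_u(\ttt,\sss)\,\fS_{w_0w}(\ttt,\sss').
$$
Setting $\sss=\mathbf 0$ gives the ordinary polynomials $\fR_{w/u}(\ttt)$ and $\fS_u(\ttt)$.
A form $\sum_\ba\gamma_\ba\ttt^\ba$ with nonnegative coefficients is \emph{discretely log-concave} if $\gamma_\ba^2\ge\gamma_{\ba+\ee_i-\ee_j}\gamma_{\ba-\ee_i+\ee_j}$ for all $\ba,i,j$.
Its support is \emph{M-convex} if it is the set of lattice points of a lattice polytope whose edges are parallel to vectors $\ee_i-\ee_j$.

\begin{corollary}[{\cite[Theorem 5.5 and Corollary 5.9]{CLM}}]\label{cor_Richardson}
For $u,w\in S_n$, the polynomials
$$
\fR_{w/u}(\ttt,-\sss),\qquad \fR_{w/u}(\ttt),\qquad \fS_u(\ttt,-\sss),\qquad \fS_u(\ttt)
$$
are covolume polynomials.
They are discretely log-concave with M-convex support, and so are their truncations to the exponents $\ba\le\bb$, for any nonnegative integer vector $\bb$.
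\end{corollary}
\begin{proof}
Let $(g,h)$ act on $\Mat_{n,n}\times\Mat_{n,n}$ as above on the first factor, and with the entries of $h$ reversed on the second.
The variety $X=D_u\times D_{w_0w}$ is the generically transverse intersection of $D_u\times\Mat_{n,n}$ and $\Mat_{n,n}\times D_{w_0w}$.
So $C_X=\fR_{w/u}(\ttt,\sss)$ by Theorem \ref{thm_Schubert}.
Theorem \ref{thm_main} applies to this action, and also to its restriction to the subtorus $\{h=1\}$, which sets $\sss=\mathbf 0$.
The Schubert polynomials are the case $w=w_0$.

Thus each of the four polynomials has the form $P_{[Y]}$ for a subvariety $Y\subset\prod_j\PP^{m_j}$.
Denote its coefficients by $\gamma_\ba$, and put $d=\dim Y$.
Since the $H_j$ are nef, \cite[Theorem 4.6]{BH} says that
$$
\frac1{d!}\int_Y\Big(\sum_j v_jH_j\Big)^d \;=\; \sum_\ba\gamma_\ba\,\frac{\mathbf v^{\mm-\ba}}{(\mm-\ba)!}
$$
is Lorentzian.
If $\sum_\ba\beta_\ba\mathbf v^\ba/\ba!$ is Lorentzian, then $\sum_\ba\beta_\ba\mathbf v^\ba$ has M-convex support and is discretely log-concave \cite[Theorem 2.25 and Proposition 4.4]{BH}.
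Both properties are invariant under $\ba\mapsto\mm-\ba$, so they hold for $P_{[Y]}$.
For a truncation, we may assume that $\bb\le\mm$ and first apply the derivative $\partial_{\mathbf v}^{\mm-\bb}$, which preserves the Lorentzian property and keeps exactly the terms with $\ba\le\bb$.
\end{proof}

\end{document}
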